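\documentclass[aps,prd,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\MP}{M_{\rm PL}}
\newcommand{\St}{{\rm St}}
\begin{document}

\title{Composite inflation and dark matter from a melting Nambu--Jona-Lasinio condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we construct a Nambu--Jona-Lasinio (NJL) model in which one condensate accounts for both inflation and dark matter, with a spectral index that fits current CMB and DESI data. We keep the full fermion determinant, at leading order in $1/N_c$ and with classical gravity. For the composite inflaton, we prove that the sign of the curvature coupling controls the slow-roll tilt. The sign used in the original unified model gives $n_s<0.964$ at 52 e-folds in every standard cutoff scheme. With the opposite sign, curvature slightly melts the condensate, and both $n_s$ and $r$ exceed their Starobinsky values for any positive Dirac spectrum. The measured tilt then implies $0.0039<r<0.0082$ and, for a proper-time cutoff, $\Lambda>0.77\,N_c^{-1/4}\MP$. The choice $N_c=100$, $\Lambda=\MP$ and a dynamical mass $0.1\MP$ gives $n_s=0.972$ and $r=0.0050$, with the inflaton below the cutoff throughout. For the composite dark matter, we gauge the axial symmetry without anomalies, so that the pseudoscalar becomes the longitudinal mode of a stable vector. The symmetry is never restored, and inflationary fluctuations supply the observed abundance for a mass of about $3.5\,\mu{\rm eV}\,(0.005/r)^2$, with negligible isocurvature on CMB scales. The scenario needs a very small gauge coupling and is not protected against graviton loops.
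\end{abstract}

\maketitle

\section{Introduction}

Cosmological observations call for two ingredients that the Standard Model does not obviously provide, dark matter (DM) and an early period of inflation. The data on both have improved considerably in the last decade. Direct searches have removed most of the parameter space of weak-scale Higgs-portal DM \cite{LZ}. The combination of Planck, ACT, SPT, BICEP/Keck and DESI gives \cite{Balkenhol}
\begin{equation}\label{data}
n_s=0.9728\pm0.0029,\qquad r<0.035,
\end{equation}
and an analysis with newer lensing data finds $n_s=0.9742\pm0.0030$ \cite{Omori}. These values lie about $3\sigma$ or more above the predictions of Starobinsky and Higgs inflation \cite{Starobinsky,Bezrukov}. Without DESI the tension is weaker, $n_s=0.9682\pm0.0032$ \cite{Balkenhol}.

It is attractive to suppose that the scalar fields behind these phenomena are composite. The Nambu--Jona-Lasinio (NJL) model \cite{NJL,Klevansky} is the simplest setting for this idea. Channuie and Xiong \cite{CX} proposed that its scalar channel is a non-minimally coupled inflaton and that its pseudoscalar channel is thermal DM. With a quartic potential they obtained $n_s\simeq0.966$ and $r\simeq0.0033$ at 60 e-folds, and DM masses of $61$ or $410$ GeV for portal couplings of $0.1$ or $0.5$. Both DM points now conflict with direct searches. Moreover, the inflaton takes values above the assumed cutoff of $10^{16}$ GeV, and the field dependence of the fermion loop was left out of the potential.

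Other authors have also linked the NJL model to inflation. In the gauged model of Refs.~\cite{Inagaki1,Inagaki2}, the predictions interpolate between chaotic inflation and the Starobinsky attractor. Reference~\cite{Alexander} ends inflation by a density-driven waterfall. References~\cite{Garces,Liu} add an NJL sector to an elementary $R^2$ term that drives inflation, and Ref.~\cite{Liu} finds $n_s\simeq0.965$. As far as we know, no NJL model has produced both the tilt (\ref{data}) and the DM abundance from the two channels of one condensate.

The aim of this work is to give such a model and to determine what the NJL dynamics allows. We let inflation take place inside the vacuum circle of the condensate, and we gauge the axial symmetry. Several ingredients are known. An elementary scalar below its vacuum value can reach the Starobinsky attractor \cite{Linde,Bostan}. A small negative $R^3$ term raises the tilt \cite{Huang,Addazi,Gialamas}, although its origin and size are considered difficult to explain \cite{DelGrosso,Antoniadis}. Inflationary fluctuations can produce vector DM \cite{GMR}, and this has been studied in the Starobinsky model \cite{Kasamaki}. Our new results are the inequalities (\ref{wrong}), (\ref{window}) and (\ref{cutoff}), the tilt as a function of the NJL parameters, and the unified model that they lead to.

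The paper is arranged as follows. In Sec.~\ref{sec2} we define the model and integrate out the fermions. In Sec.~\ref{sec3} we derive the inflationary parameters and compare them with the data, and then treat reheating and the relic abundance. The last section contains our conclusions and the limitations of the analysis.

\section{The Nambu--Jona-Lasinio model in curved spacetime}
\label{sec2}

We use the signature $(-,+,+,+)$, with $R>0$ in de Sitter space, and $\MP=2.435\times10^{18}$ GeV. Consider an even number $N_c$ of massless Dirac fermions $\psi$. Let $\tau$ be the diagonal matrix equal to $+1$ on half of them and $-1$ on the rest. The Lagrangian is
\begin{eqnarray}\label{L}
\mathcal L&=&\frac12M_0^2R+\bar\psi\, i\gamma^\mu(\nabla_\mu-ie\tau\gamma_5X_\mu)\psi
+G\left[(\bar\psi\psi)^2+(\bar\psi i\tau\gamma_5\psi)^2\right]\nonumber\\
&&-\frac14X_{\mu\nu}X^{\mu\nu}-\xi_hR\,H^\dagger H+\mathcal L_{\rm SM},\qquad\quad
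\frac1{4G}=\mu_0^2+\zeta R+\kappa H^\dagger H,
\end{eqnarray}
where $H$ is the Higgs doublet. The field $X_\mu$ gauges the symmetry $\psi\to e^{i\alpha\tau\gamma_5}\psi$, which has no cubic or gravitational anomaly because ${\rm tr}\,\tau={\rm tr}\,\tau^3=0$.

The four-fermion term is equivalent to
\begin{equation}
-\bar\psi(\varphi+i\tau\gamma_5S)\psi-\frac{x}{4G},\qquad \varphi+iS=\sqrt x\,e^{i\theta}.
\end{equation}
Thus $\sqrt x$ is the dynamical fermion mass, and $\zeta$ and $\kappa$ are the non-minimal coupling and the Higgs portal of Ref.~\cite{CX}. Exchanging the two halves of $\psi$, together with $S\to-S$ and $X_\mu\to-X_\mu$, is an exact symmetry. It forbids kinetic mixing with hypercharge and makes $X_\mu$ stable.

At leading order in $1/N_c$ only the fermion loop is kept, and the metric is classical. With a constant proper-time cutoff $\Lambda$ in the frame of Eq.~(\ref{L}), the loop contributes the potential \cite{Ebert,IMO}
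\begin{equation}\label{W}
W(x)+\frac R{12}W'(x)+\cdots,\qquad W(x)=\frac{N_c}{8\pi^2}\int_{1/\Lambda^2}^\infty\frac{ds}{s^3}\,e^{-sx}.
\end{equation}
Only $W''$ will matter. The proper-time scheme can be treated together with the four- and three-momentum cutoff schemes \cite{Klevansky,CX} by writing
\begin{equation}\label{Wpp}
W''(x)=\frac{N_c}{8\pi^2}\,L\!\left(\frac{x}{\Lambda^2}\right),\qquad L(z)=\int_z^\infty\frac{dz'}{z'}\,\omega(z'),
\end{equation}
where $\omega(z)=e^{-z}$, $(1+z)^{-2}$ and $(1+z)^{-3/2}$, respectively.

We need two properties of this function. First,
\begin{equation}\label{CM}
W''(x)=\int_0^\infty e^{-sx}\,d\nu(s)\qquad\text{with a positive measure }\nu .
\end{equation}
Indeed, $-W'''\propto\omega(x/\Lambda^2)/x$ is a product of Laplace transforms of positive measures, and $W''(\infty)=0$. More generally, Eq.~(\ref{CM}) holds whenever $W=-\int d\rho(\lambda)\ln(\lambda^2+x)$ with a positive, $x$-independent density $\rho$ of Dirac eigenvalues. It therefore survives the addition of a vector-like gauge force in the 't~Hooft limit.

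Second, $W''(e^v)$ is a decreasing, log-concave function of $v$ in all three schemes. This follows from Pr\'ekopa's theorem \cite{Prekopa}, which states that integrating a log-concave function over some of its variables leaves a log-concave function. In each scheme $\omega(e^{v'})$ is log-concave, and $L(e^v)$ is its integral over $v'>v$.

The vacuum $x=m^2$ solves the gap equation $\mu_0^2=-W'(m^2)$, and we tune its energy to zero as usual. To second order in derivatives, the action of the composite fields is
\begin{equation}\label{Seff}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac12\MP^2FR-\frac Z2(\partial\sqrt x)^2-\frac{f^2(x)}2(\partial\theta+2eX)^2-V(x)\right],
\end{equation}
where $f^2(x)=xW''(x)$, the coefficient $Z$ is of order $W''$, and
\begin{equation}\label{FV}
V(x)=W(x)-W(m^2)-W'(m^2)(x-m^2),\qquad F=1+\frac{2\zeta\,(m^2-x)}{\MP^2}.
\end{equation}
Here $\MP^2=M_0^2-2\zeta m^2-W'(m^2)/6$. The curvature term in Eq.~(\ref{W}) shifts $\zeta$ by $W''/12$, which is the conformal coupling of Hill and Salopek \cite{Hill}. We drop this shift, since the scalar amplitude will require $|\zeta|\gg W''$.

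The coupling $\xi$ of Ref.~\cite{CX} equals $-2\zeta/Z$, so that paper takes $\zeta<0$ and the condensate grows with the curvature. For $\zeta>0$, which is the sign of the induced coupling, curvature weakens $G$ and melts the condensate.

\section{A single condensate for inflation and dark matter}
\label{sec3}

\subsection{Composite inflaton (CI) from the scalar channel}

We pass to the Einstein frame with $\tilde g_{\mu\nu}=Fg_{\mu\nu}$ and define
\begin{equation}\label{M}
M^2=\frac{\MP^2\,W''(m^2)}{6\zeta^2}.
\end{equation}
The transformation generates the kinetic term $\frac34\MP^2(\partial\ln F)^2$. Compared with it, the $Z$ term is of order $FM^2/4x$, and we neglect it. The canonical inflaton is then $\chi=\sqrt{3/2}\,\MP\ln F$, with mass $M$. Taylor's formula applied to Eq.~(\ref{FV}) gives its potential $U=V/F^2$ as
\begin{equation}\label{U}
U=\frac34M^2\MP^2\left(1-\frac1F\right)^2P,\qquad
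P=2\int_0^1du\,(1-u)\,\frac{W''(m^2-u\delta)}{W''(m^2)},
\end{equation}
where $\delta=m^2-x=\MP^2(F-1)/2\zeta$. Setting $P=1$ gives the Starobinsky potential. The factor $P$ contains the whole field dependence of the fermion loop.

Let a dot denote $d/d\ln F$, and put $\beta=\dot U/U$. The slow-roll parameters are $\epsilon=\beta^2/3$ and $\eta=\frac23(\dot\beta+\beta^2)$. To first order in slow roll,
\begin{equation}\label{sr}
n_s=1+\frac43\dot\beta-\frac23\beta^2,\qquad r=\frac{16}3\beta^2,\qquad
A_s=\frac{3M^2(1-1/F)^2P}{32\pi^2\MP^2\beta^2},\qquad
N=\frac32\int_{F_e}^F\frac{dF'}{F'\beta}.
\end{equation}
The field rolls towards the vacuum with $0<\beta<\sqrt3$, and inflation ends at the point $F_e$ where $\beta=\sqrt3$.

For $P=1$ the slope is $\beta_0(F)=2/(F-1)$, which obeys $\dot\beta_0=-\beta_0-\beta_0^2/2$. We label by ``St'' the quantities of that model at the same number of e-folds $N$. Thus
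\begin{equation}
n_\St=1-\frac43\left(\beta_\St+\beta_\St^2\right),\qquad r_\St=\frac{16}3\beta_\St^2,\qquad \beta_\St=\beta_0(F_\St).
\end{equation}
Reheating will give $N\simeq52$, for which $F_\St=75.0$, $n_\St=0.9630$ and $r_\St=0.0039$.

We will use the following comparison. If $\beta>\beta_0$ along the trajectory, inflation ends at a larger $F$ and the integrand of $N$ is smaller than for $P=1$. Hence $F>F_\St$ at fixed $N$. In the same way, $\beta<\beta_0$ implies $F<F_\St$.

Let us begin with $\zeta<0$, in any of the three schemes. Put $|\delta|=e^v$ and $u=e^t$. Then
\begin{equation}
P\propto\int_{-\infty}^0dt\;e^t(1-e^t)\,W''(m^2+e^{t+v}).
\end{equation}
The function $\ln(m^2+e^{t+v})$ is convex, and $\ln W''$ is a concave, decreasing function of the logarithm of its argument. The integrand is therefore jointly log-concave in $(t,v)$, and Pr\'ekopa's theorem shows that $\ln P$ is concave in $v$. Consequently $p=-d\ln P/d\ln(F-1)$ is positive and non-decreasing in $F$. From Eq.~(\ref{U}),
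\begin{equation}
\beta=\frac{2-pF}{F-1}<\beta_0,\qquad
\dot\beta=-\frac{(2-p)F}{(F-1)^2}-\frac{F\,\dot p}{F-1}.
\end{equation}
The condition $\beta>0$ means $p<2/F$, which gives $-\dot\beta>\beta_0>p$. The comparison above gives $\beta_0(F)>\beta_\St$. Inserting these in Eq.~(\ref{sr}), we obtain
\begin{equation}\label{wrong}
n_s<n_\St+\frac{r_\St}4\qquad\text{and}\qquad n_s<1-\frac43\,p\qquad\quad(\zeta<0).
\end{equation}

The first bound is $n_s<0.964$ for $N=52$ and $n_s<0.969$ for $N=60$, whatever the values of $m$, $\Lambda$ and $N_c$. The second is stronger in the regime of Ref.~\cite{CX}, where $x\gg m^2$ during inflation. For $m^2\ll x\ll\Lambda^2$ the proper-time scheme gives $1/p\simeq\ln(\Lambda^2/x)+\frac32-\gamma_E$, and $p$ only grows at larger $x$. With $m\geq10^{12}$ GeV and $\Lambda\leq10^{16}$ GeV this yields $n_s\lesssim0.93$. Loop logarithms are known to tilt the plateau of an elementary inflaton \cite{Barvinsky}. In the NJL model their size is fixed by compositeness, and they exclude that regime.

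We now turn to $\zeta>0$, and assume only the positivity (\ref{CM}). Substituting it in Eq.~(\ref{U}) gives
\begin{equation}
P=\left\langle e^{\delta us}\right\rangle ,
\end{equation}
where the average uses the probability measure proportional to $(1-u)\,du\;e^{-sm^2}d\nu(s)$. Hence $\ln P$ is the cumulant generating function of a positive random variable, and it is increasing and convex in $\delta$. It follows that $b(F)=d\ln P/dF$ is positive and non-decreasing. With $q=bF$ we have
\begin{equation}\label{q}
\beta=\beta_0+q,\qquad \dot q\geq q>0 .
\end{equation}
In particular, $U$ rises monotonically from the vacuum to the symmetric point $x=0$. The inflaton rolls outwards, and $x\leq m^2$ throughout inflation.

Equation (\ref{sr}) now becomes
\begin{equation}
n_s=1-\frac43\left(\beta_0+\beta_0^2\right)+\frac43\left(\dot q-\beta_0q-\frac{q^2}2\right).
\end{equation}
Since $\beta>\beta_0$, we have $F>F_\St$ and so $\beta_0(F)<\beta_\St$. Together with Eq.~(\ref{q}) this gives
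\begin{equation}\label{two}
n_s-n_\St>\frac43\,(1-\beta)\,q,\qquad \beta-\beta_\St<q .
\end{equation}
To bound $\beta$ from below, note that
\begin{equation}
\frac{d\beta}{dN}=\frac23\beta\dot\beta=\frac23\beta\left(\dot q-\beta_0-\frac{\beta_0^2}2\right)>-\frac23\beta\left(\beta+\frac{\beta^2}2\right).
\end{equation}
The function $\beta_\St(N)$ satisfies the corresponding equality, and both start from $\sqrt3$ at $N=0$. Therefore $\beta>\beta_\St$. Using $\sqrt r=4\beta/\sqrt3$, and $\beta<1$ at the pivot scale, we arrive at
\begin{equation}\label{window}
0<\sqrt r-\sqrt{r_\St}<\frac{\sqrt3}{1-\beta}\,(n_s-n_\St)\qquad\quad(\zeta>0).
\end{equation}

Both observables thus exceed their Starobinsky values, for every regulator and every gauge force that respects Eq.~(\ref{CM}). Take $N=52$ and the $2\sigma$ limit $n_s<0.9786$ from Eq.~(\ref{data}). The measured limit on $r$ gives $\beta<0.081$. Inserting this in Eq.~(\ref{window}) gives $\beta<0.04$, and a second insertion gives
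\begin{equation}\label{rwin}
0.0039<r<0.0082 .
\end{equation}

Next we relate the shift to the NJL parameters. Expanding Eq.~(\ref{U}) about the vacuum and eliminating $\zeta$ with Eq.~(\ref{M}), we find
\begin{equation}\label{b0}
b_0\equiv b(1)=\frac{M\MP\,|W'''(m^2)|}{\sqrt6\,W''(m^2)^{3/2}}=\frac{2\pi}{\sqrt3}\,\frac{M}{\mathcal C\MP},\qquad
\mathcal C=\frac{\sqrt{N_c}\,m^2}{\MP^2}\,\frac{L(z)^{3/2}}{\omega(z)},
\end{equation}
where from now on $z=m^2/\Lambda^2$. If $x$ is eliminated instead, the gravitational Lagrangian becomes
\begin{equation}
\frac{\MP^2}2\left(R+\frac{R^2}{6M^2}-\frac{b_0R^3}{18M^4}+\cdots\right).
\end{equation}
The negative cubic term considered in Refs.~\cite{Huang,Addazi,Gialamas} is here a calculable property of the condensate.

Equation (\ref{b0}) also bounds the compositeness scale. In the proper-time scheme, H\"older's inequality gives
\begin{equation}
L(z)=\int_1^\infty\frac{ds}s\,e^{-zs}\leq\left(\frac{2e^{-3z/2}}{3z}\right)^{2/3}\left(\frac12\right)^{1/3}.
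\end{equation}
Hence $ze^zL^{3/2}<\sqrt2/3$, and $b_0>\sqrt6\,\pi M\MP/(\sqrt{N_c}\Lambda^2)$. The amplitude in Eq.~(\ref{sr}) gives
\begin{equation}
\frac{MF}{\MP}=\sqrt{\frac{32\pi^2A_s}3}\,\frac{\beta F^2}{(F-1)\sqrt P}>8\pi\sqrt{\frac{2A_s}3}.
\end{equation}
The last step uses $\beta F^2/(F-1)>2+4q$, $\ln P\leq b\,(F-1)<q$, and $1+2q>e^{q/2}$ for $0<q<1$. Combining these results with $q\geq b_0F$ and Eq.~(\ref{two}), we obtain
\begin{equation}\label{cutoff}
n_s-n_\St>\frac{64\pi^2}3\,(1-\beta)\,\sqrt{A_s}\;\frac{\MP^2}{\sqrt{N_c}\,\Lambda^2}.
\end{equation}

For $A_s=2.1\times10^{-9}$ the coefficient $64\pi^2\sqrt{A_s}/3$ is $0.0097$. This is the size of the measured excess, $n_s-n_\St=0.0098\pm0.0029$. The $2\sigma$ limit requires
\begin{equation}
\Lambda>0.77\,N_c^{-1/4}\MP .
\end{equation}
A cutoff of $10^{16}$ GeV would need $N_c>10^9$. For moderate $N_c$, the data point to compositeness near the Planck scale.

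Explicit predictions follow when only a small fraction of the condensate melts. In the proper-time scheme,
\begin{equation}\label{bexp}
b=b_0\left[1+\left(\frac{1+z}2-\frac{e^{-z}}{3L}\right)\frac{\delta}{m^2}+\cdots\right],
\end{equation}
so we may set $b=b_0$ for $\delta\ll m^2$. The integral for $N$ is then elementary. Define $w=b_0F(F-1)/2$. Up to relative corrections of order $b_0$, with $F_e=1+2/\sqrt3$,
\begin{eqnarray}
\frac43N&=&\left(F-\frac12\right)\frac{\arctan\sqrt w}{\sqrt w}-\left(F_e-\frac12\right)-\ln\frac F{F_e}+\frac12\ln(1+w),\label{N}\\
n_s&=&1-\frac{8(1-w)}{3(F-1)}-\frac{8\left[1+(1+w)^2\right]}{3(F-1)^2},\qquad\quad r=\frac{64(1+w)^2}{3(F-1)^2}.\label{nsr}
\end{eqnarray}
At large $F$ one has $\ddot\beta\simeq\beta$, so the running is $dn_s/d\ln k\simeq-\frac89\beta^2=-r/6$.

At fixed $N$ and $A_s$, all these observables depend on the single NJL combination $\mathcal C$. Table~\ref{tab} evaluates the formulas. For each $w$ one solves Eq.~(\ref{N}) for $F$, takes $M$ from $A_s$, and takes $\mathcal C$ from Eq.~(\ref{b0}). Higher orders in slow roll are expected to change $n_s$ by $O(\ln N/N^2)\sim10^{-3}$.

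\begin{table}[h]
\caption{Predictions for $\zeta>0$, with $N=52$ and $A_s=2.1\times10^{-9}$. The first row is the Starobinsky limit. The last column is the DM mass from Eq.~(\ref{mX}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$w$&$F$&$10^5\,b_0$&$\mathcal C$&$n_s$&$r$&$M$ [$10^{13}$ GeV]&$m_X$ [$\mu$eV]\\ \hline
0&75.0&0&$\infty$&0.963&0.0039&3.13&6.0\\
0.1&77.4&3.4&1.47&0.968&0.0044&3.33&4.5\\
0.2&79.7&6.4&0.82&0.972&0.0050&3.53&3.5\\
0.3&81.9&9.0&0.61&0.976&0.0055&3.71&2.8\\
0.4&84.0&11.5&0.51&0.980&0.0061&3.89&2.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

As a benchmark we take the proper-time scheme with
\begin{equation}\label{bench}
N_c=100,\qquad \Lambda=\MP,\qquad m=0.1\,\MP .
\end{equation}
Then $L=4.04$, $W''=5.11$ and $\mathcal C=0.82$, so that
\begin{equation}
n_s=0.972,\qquad r=0.0050,\qquad dn_s/d\ln k\simeq-8\times10^{-4}.
\end{equation}
This tilt is within $1\sigma$ of both determinations that include DESI, and $1.2\sigma$ from the CMB-only value. The amplitude fixes $\zeta=6.4\times10^4$, and the decay constant is $f\equiv f(m^2)=0.23\MP$.

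The approximations made in reducing the fermion loop hold well at this point. At the pivot scale $\delta/m^2=0.06$, so the correction in Eq.~(\ref{bexp}) is below $3\%$ and moves $n_s$ by about $5\times10^{-4}$. The neglected kinetic term has relative size $5\times10^{-7}$, and the neglected shift of $\zeta$ has relative size $7\times10^{-6}$. The curvature $R\simeq3M^2(F-1)$ is only $5\times10^{-6}m^2$, which justifies the derivative expansion. Finally, $\sqrt x$ stays at about a tenth of the cutoff.

\subsection{Composite dark matter (CD) from the pseudoscalar channel}

We first explain why we gauge the axial symmetry. Suppose that $e=0$ and that $S$ gets a mass $M_s$ from a current mass, as in Ref.~\cite{CX}. The portal $\kappa xH^\dagger H$ does not depend on $\theta$. In Cartesian variables, the contact term $S^2H^\dagger H$ is cancelled by $\varphi$ exchange, which is the familiar cancellation for pseudo-Goldstone DM \cite{Gross}. What remains is suppressed by $M_s^2/m^2$, or by energies squared over $m^2$. For $m\geq10^{12}$ GeV it is far too weak to give a weak-scale thermal relic.

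Misalignment does not work either for a light $S$. As shown below, the phase fluctuates by $\delta\theta\simeq5\times10^{-5}$ on CMB scales in the benchmark. The isocurvature power would be at least about $(2\delta\theta/\pi)^2\sim10^{-9}$, ten times the Planck limit \cite{Planck}.

For $e\neq0$ the pseudoscalar becomes the longitudinal mode of $X_\mu$, with mass
\begin{equation}
m_X=2ef .
\end{equation}
This mass is technically natural, because $X_\mu$ decouples as $e\to0$. At momenta above $m_X$ the longitudinal mode is still the composite field $\theta$.

The symmetry remains broken through the observable part of inflation and afterwards. In the benchmark, $x$ is within about $6\%$ of $m^2$ during the last 52 e-folds, and then oscillates within $10^{-3}m^2$ of it. No strings form, and the fermions are much too heavy to be produced. This differs from the case $\zeta<0$ with a small vacuum value, where the inflaton swings through $x=0$.

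Reheating proceeds through the portal. Near the vacuum, Eq.~(\ref{FV}) and the relation $R=3M^2(F-1)$ give $x-m^2=-\zeta R/W''(m^2)$. After $\kappa m^2$ is absorbed in the Higgs mass, the portal therefore shifts the Higgs curvature coupling to
\begin{equation}
\xi_{\rm eff}=\xi_h-\frac{\kappa\zeta}{W''(m^2)} .
\end{equation}
Since $f^2(x)$ is nearly constant, the inflaton decays like a scalaron. Its widths into Higgs pairs and longitudinal vectors are \cite{Li}
\begin{equation}
\Gamma_H=\frac{(1-6\xi_{\rm eff})^2M^3}{48\pi\MP^2},\qquad \Gamma_X=\frac{M^3}{192\pi\MP^2}.
\end{equation}
The vectors from these decays stay relativistic and act as dark radiation. With $g_*=106.75$ we find
\begin{eqnarray}
T_R&=&\left(\frac{90}{\pi^2g_*}\right)^{1/4}\sqrt{\Gamma_H\MP}\simeq6\times10^9\,|1-6\xi_{\rm eff}|\ {\rm GeV},\\
\Delta N_{\rm eff}&=&\frac{43}7\left(\frac{10.75}{g_*}\right)^{1/3}\frac{\Gamma_X}{\Gamma_H}=\frac{0.71}{(1-6\xi_{\rm eff})^2}.
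\end{eqnarray}

We take $\xi_{\rm eff}=1$, within the range allowed by the published studies of electroweak vacuum stability \cite{Li,Li2}. Then $T_R\simeq3\times10^{10}$ GeV and $\Delta N_{\rm eff}\simeq0.03$, which is compatible with current limits \cite{ACT}. For $k=0.05\,{\rm Mpc}^{-1}$ and matter-like oscillations, the standard matching formula \cite{Planck} reads
\begin{equation}
N\simeq61.6+\frac14\ln\frac{U^2}{\MP^4\rho_e}+\frac1{12}\ln\frac{\rho_R}{g_*\rho_e},\qquad \rho_R=\frac{\pi^2}{30}g_*T_R^4 .
\end{equation}
Here $U\simeq1.5\times10^{-10}\MP^4$ at the pivot, and $\rho_e\simeq5\times10^{-11}\MP^4$ at the end of inflation. This gives $N\simeq52$, the value used above.

\subsection*{Relic abundance of the CD}

We use the result of Graham, Mardon and Rajendran \cite{GMR}. Suppose that the superhorizon longitudinal modes of a vector of constant mass enter the radiation era with the spectrum $\mathcal P_{X_L}=(kH_I/2\pi m_X)^2$. Then they become cold DM with
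\begin{equation}\label{GMR}
\frac{\Omega_X}{\Omega_{\rm DM}}\simeq\left(\frac{m_X}{6\,\mu{\rm eV}}\right)^{1/2}\left(\frac{H_I}{10^{14}\,{\rm GeV}}\right)^2 .
\end{equation}
The abundance is dominated by modes near $k_p$, the comoving Hubble scale at the time when the expansion rate equals $m_X$. The isocurvature power falls as $(k/k_p)^3$ on larger scales.

When the vector mass comes from a field that is displaced during inflation, this result is in general modified \cite{Sato,Redi}. The Weyl factor also matters, as Kasamaki and Moroi showed for the Starobinsky model \cite{Kasamaki}. We therefore determine what replaces $H_I$ in our case.

The Einstein-frame mass is $\tilde m=2ef(x)/\sqrt F$. After $X_0$ is eliminated, the longitudinal mode has the action
\begin{equation}
\mathcal S_L=\frac12\int d\eta\,\frac{d^3k}{(2\pi)^3}\left[\frac{a^2\tilde m^2}{k^2+a^2\tilde m^2}\,|\partial_\eta X_L|^2-a^2\tilde m^2|X_L|^2\right],
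\end{equation}
where $\eta$ is now conformal time. For $k\gg a\tilde m$, the substitution $X_L=k\theta/2e$ turns this into the action of a massless scalar with decay constant $f(x)/\sqrt F$. That quantity varies slowly, so the phase freezes with $\delta\theta=\sqrt F\,H_E/2\pi f(x)$, where $H_E^2=U/3\MP^2$. At the pivot scale this is the value $5\times10^{-5}$ quoted above.

A constant $X_L$ solves the mode equation while $k/a$ and $\tilde m$ are small compared with $H_E$, whatever the time dependence of $\tilde m$. The relevant modes therefore pass through reheating unchanged. They enter the radiation era with the spectrum assumed in Eq.~(\ref{GMR}), with
\begin{equation}\label{HI}
H_I^2\;\to\;FH_E^2\,\frac{f^2(m^2)}{f^2(x)}\simeq\frac{M^2(F_p-1)^2P}{4F_p},
\end{equation}
where $F_p$ is the value of $F$ when $k_p$ leaves the horizon. In the last step we dropped the ratio of decay constants, which is a $3\%$ effect in the benchmark. Requiring $\Omega_X=\Omega_{\rm DM}$ gives
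\begin{equation}\label{mX}
m_X\simeq6\,\mu{\rm eV}\left(\frac{10^{14}\,{\rm GeV}}M\right)^4\left[\frac{4F_p}{(F_p-1)^2P}\right]^2 .
\end{equation}

For a mass of a few $\mu$eV, the expansion rate equals $m_X$ at a temperature near $50$ GeV, long after reheating. Then $k_p\simeq9\times10^8\,{\rm Mpc}^{-1}$, and this mode leaves the horizon $23.6$ e-folds after the pivot. In the benchmark, Eq.~(\ref{N}) with $N=28.4$ gives $F_p=43.8$. Equation (\ref{HI}) then gives $H_I\to1.14\times10^{14}$ GeV, and hence $m_X\simeq3.5\,\mu$eV and $e\simeq3\times10^{-33}$. The other entries of Table~\ref{tab} follow in the same way. They are summarized to within about $6\%$ by
\begin{equation}\label{mr}
m_X\simeq3.5\,\mu{\rm eV}\left(\frac{0.005}r\right)^2 .
\end{equation}
The overall normalization is only as accurate as the one-digit coefficient in Eq.~(\ref{GMR}). The isocurvature power at the pivot is of order $10^{-31}$, and nuclear-recoil experiments do not constrain this candidate.

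\section{Conclusion}

We have presented an NJL model in which the scalar channel drives inflation and the pseudoscalar channel, as the longitudinal mode of an axial vector, is the dark matter. The inflaton potential comes from the full fermion determinant. With the sign of the curvature coupling used in Ref.~\cite{CX}, the tilt cannot exceed the Starobinsky value by more than $r_\St/4\simeq0.001$. With the opposite sign it always exceeds that value, and the excess is bounded below in terms of $\sqrt{A_s}$, $N_c$ and the cutoff.

The observed amplitude, tilt and DM density fix $\zeta$, $\mathcal C$ and $e$. For $n_s\simeq0.972$ the model then predicts $r\simeq0.005$, a running close to $-r/6$, and a DM mass of a few $\mu$eV. At $N\simeq52$, a measurement of $r$ outside the range (\ref{rwin}) would exclude the melting branch for any positive Dirac spectrum.

The analysis has several limitations. It is restricted to leading order in $1/N_c$ and to the operators in Eq.~(\ref{L}). A bare $R^2$ term, higher multi-fermion interactions, or a cutoff that scales with $\sqrt F$ would define a different model. The large value of $\zeta$ is an input, as in Ref.~\cite{CX}, and $\MP^2$ results from a cancellation of about one part in $10^3$ between $M_0^2$ and $2\zeta m^2$. The gauge coupling is technically natural, but it is small enough to conflict with the cutoffs suggested by the weak gravity conjecture \cite{Reece}.

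The most serious limitation concerns graviton loops, which we have omitted. By dimensional analysis, they add to $V$ a term of order $N_cm^6/[(16\pi^2)^2\MP^2F]$, together with larger power divergences. In the benchmark this term is about twenty times $M^2\MP^2$ near $F=1$. Such contributions must be cancelled by tuning or by the ultraviolet completion, and we have not shown that this happens naturally. Finding a completion that protects the plateau is the main question left for future work.

\end{document}
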